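\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{p}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Res{\mathcal{R}}
\newcommand\Th{\mathcal{T}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Random weights and the resonance arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gutekunst, M\'esz\'aros, and Petersen compared the number $R_n$ of chambers of the resonance arrangement with the number $T_n$ of threshold functions, and deduced that $\log_2R_n\sim n^2$. Their proof relies on Zuev's lower bound for $T_n$, which in turn relies on Odlyzko's theorem about spans of random $\pm1$ vectors. We give a short, self-contained proof of their theorem in which one variance computation replaces these results. The idea is to choose integer weights at random and reduce the weighted sums modulo an odd number. The argument also reduces the error term in their theorem from $O(n^2/\log n)$ to $O(n\log n)$.
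\end{abstract}

\maketitle

\section{Introduction}

Two sequences attached to the cube have base-2 logarithm asymptotic to $n^2$:
\begin{enumerate}
\item the number $T_n$ of threshold functions of $n$ variables, and
\item the number $R_n$ of chambers of the rank $n$ resonance arrangement.
\end{enumerate}
It is easy to bound them from above, and it is not hard to compare one with the other. The difficulty is to show that either of them is this large. In this note we do so by elementary means.

\subsection{Threshold functions}

A \emph{threshold function} on $\{-1,1\}^n$ is the sign of an affine function that vanishes at no vertex of this cube. A recursive construction of Yajima and Ibaraki \cite{YI} gives about $2^{n^2/2}$ of them. Zuev \cite{Zuev} found the correct leading term, with the lower bound $n^2-10n^2/\ln n$ for $\log_2T_n$.

Zuev's proof has two ingredients. The first is that an arrangement has at least as many chambers as intersection subspaces. The second is a theorem of Odlyzko \cite{Odlyzko}: with high probability, the span of at most $n-10n/\ln n$ random vertices of the cube contains only those vertices and their negatives. Most of the work is in this theorem, whose proof combines the Littlewood--Offord inequality with an estimate for the rank of a random matrix.

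Later work also proceeds through spans of random vertices. Kahn, Koml\'os, and Szemer\'edi \cite{KKS} proved that $\log_2T_n=n^2-n\log_2n+O(n)$, and a recent preprint of Xie \cite{Xie} obtains $T_n\sim2\binom{2^n-1}{n}$. For polynomial threshold functions, see Baldi and Vershynin \cite{BV} and Anthony \cite{AnthonyPoly}.

\subsection{Resonance chambers}

A chamber of the \emph{resonance arrangement} $\Res_n$ records which subset sums are positive in a generic list of $n+1$ real numbers with total zero. Billera, Tatch Moore, Dufort Moraites, Wang, and Williams \cite{Bil12} identified these chambers with maximal unbalanced families and placed $\log_2R_n$ between $n(n-1)/2$ and $n^2$. Gutekunst, M\'esz\'aros, and Petersen \cite{GMP} determined the leading term by comparing $R_n$ with $T_n$ and quoting Zuev's bound. They credit Billera with first observing this improvement.

\subsection{Results and methods}

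We prove the following theorem in full, quoting no earlier result on arrangements, threshold functions, or random matrices.

\begin{thm}[{\cite[Theorem 1]{GMP}}]\label{thm:Rn}
Every $n\geq2$ satisfies
\begin{equation}\label{eq:compare}
\frac{n+1}{2^{n+1}}\,T_n<R_n<\frac12\,T_n
\end{equation}
and
\begin{equation}\label{eq:log}
n^2-\frac{10n^2}{\ln n}-n+\log_2(n+1)-1<\log_2R_n<n^2-1.
\end{equation}
In particular, $\log_2R_n\sim n^2$.
\end{thm}

In place of Zuev's bound we use a stronger one.

\begin{thm}\label{thm:Tn}
Every $n\geq2$ satisfies $\log_2T_n>n^2-4n\log_2n-5n$.
\end{thm}

For large $n$ this is weaker than the bounds in \cite{KKS,Xie}. Our contribution is its proof, which takes less than a page and which we have not seen elsewhere. Zuev chooses random vertices and must show that their span contains \emph{no} further vertex. We choose random weights and must show that \emph{enough} vertices have weighted sum divisible by a fixed odd number. Pairwise independence suffices for this. The weights can then be read off from an explicit threshold function, so there is no need to count intersection subspaces either.

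The individual tools are familiar. Pairwise independence of modular subset sums is standard in hashing; see Impagliazzo and Naor \cite{IN}. The principle that a matrix close to the identity has large rank is surveyed by Alon \cite{Alon}. Random integer weight vectors also appear, for a different purpose, in Tikhomirov's work on singular matrices \cite{Tikhomirov}.

We claim no new idea for the easier parts of Theorem \ref{thm:Rn}. The proof of \eqref{eq:compare} is the double count of walls from \cite{GMP}, shortened, and with strictness checked for every $n\geq 2$. The upper bound in \eqref{eq:log} uses Chow's argument \cite{Chow}; compare \cite{Bil12}, and see \cite{DPR} for a sharper bound.

\subsection{Organization of the paper}

Section \ref{sec:data} recalls sign vectors and contains the variance computation. Section \ref{sec:resonance} defines $\Res_n$ and bounds $R_n$ from above. In Section \ref{sec:threshold} we prove Theorem \ref{thm:Tn}, count walls, and deduce Theorem \ref{thm:Rn}.

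\section{Sign vectors and weight vectors}\label{sec:data}

We will label chambers in two ways. Every chamber has a sign vector, and we will find many that can also be told apart by a vector of integer weights.

\subsection{Sign vectors}

Take finitely many distinct hyperplanes through the origin, each with a chosen normal vector. The \emph{sign vector} of a point lists the signs ($+$, $-$, or $0$) of its inner products with these normals. The points sharing a sign vector form a \emph{chamber} if no entry is zero, and a \emph{wall} if exactly one entry is zero.

Each wall borders two chambers, found by changing its zero to $+$ or to $-$. Conversely, if the sign vectors of two chambers differ in just one entry, then a segment joining the chambers crosses a wall that borders both. We write $w(C)$ for the number of walls bordering a chamber $C$. Thus $w(C)$ counts the entries of the sign vector of $C$ whose reversal gives another chamber.

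\subsection{Spanning weights}

Fix integers $m\geq1$ and $h\geq0$, and put $q=2h+1$.

\begin{defn}[Spanning weights]
A vector $a\in\{-h,\ldots,h\}^m$ is \textbf{spanning} if the vertices $v\in\{-1,1\}^m$ for which $q$ divides $\ip{a}{v}$ span $\R^m$.
\end{defn}

The span is taken over $\R$, not modulo $q$. For example, let $m=5$ and $q=3$. Then $(1,1,1,1,1)$ is spanning, since the five vertices with a single entry $-1$ have weighted sum $3$ and are linearly independent. The vector $(1,1,0,0,0)$ is not spanning, since divisibility forces $v_1+v_2=0$.

\begin{lem}\label{lem:span}
If $h\leq2^{m-3}/m^2$, then at least half of the $q^m$ vectors in $\{-h,\ldots,h\}^m$ are spanning.
\end{lem}

\begin{proof}
Let $B$ be the set of the $N=2^{m-1}$ vertices $v$ with $v_1=1$. For $i\neq j$ the product $v_iv_j$ takes each sign equally often on $B$, so $\sum_{v\in B}vv^{\mathsf T}=NI$.

Choose $a$ uniformly at random. Its coordinates are independent and uniform modulo $q$, so each $\ip{a}{v}$ is uniform modulo $q$. For $v\in B$ these residues are pairwise independent. Indeed, if $v,v'\in B$ differ in coordinate $i$, fix all coordinates of $a$ except $a_1$ and $a_i$. Since $q$ is odd, the pair $(a_1+a_i,\,a_1-a_i)$ is uniform on $(\Z/q\Z)^2$, and hence so is $(\ip{a}{v},\ip{a}{v'})$.

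Put $X_v=1-q$ if $q$ divides $\ip{a}{v}$, and $X_v=1$ otherwise. The $X_v$ are pairwise independent, with mean $0$ and variance $q-1$. Each entry of the $m\times m$ matrix
\[
D=\sum_{v\in B}X_v\,vv^{\mathsf T}
\]
is a sum of the $N$ variables $X_v$ with fixed signs. Their variances add, so
\[
\E\sum_{i,j}D_{ij}^2=m^2N(q-1)\leq\frac{N^2}{2}.
\]

If $a$ is not spanning, then some unit vector $z$ is orthogonal to every $v\in B$ with $X_v\neq1$. In that case $Dz=\sum_{v\in B}vv^{\mathsf T}z=Nz$, and the Cauchy--Schwarz inequality gives $\sum_{i,j}D_{ij}^2\geq\|Dz\|^2=N^2$. By Markov's inequality, this has probability at most $1/2$.
\end{proof}

\section{The resonance arrangement}\label{sec:resonance}

For $S\subseteq[n]=\{1,\ldots,n\}$, let $u_S\in\R^{n+1}$ be the indicator vector of $S$. The arrangement $\Res_n$ lies in the space
\[
V_\emptyset=\{x\in\R^{n+1}:x_1+\cdots+x_{n+1}=0\}
\]
and consists of the hyperplanes $\ip{x}{u_S}=0$ for nonempty $S\subseteq[n]$. For example, $\Res_2$ consists of three lines through the origin of a plane, so $R_2=6$.

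\begin{prop}\label{prop:upper}
For $n\geq2$ we have $R_n<2^{n^2-1}$.
\end{prop}

\begin{proof}
Label each chamber $C$ by the sum $d(C)$ of those $u_S$ that have positive inner product with the points of $C$. If $C'\neq C$ and $x\in C$, then
\[
\ip{x}{d(C)-d(C')}=\sum_S|\ip{x}{u_S}|>0,
\]
where $S$ runs over the entries in which the two sign vectors differ. So the labels are distinct. The first $n$ coordinates of a label lie in $\{0,\ldots,2^{n-1}\}$ and the last is zero. Hence for $n\geq3$,
\[
R_n\leq(2^{n-1}+1)^n\leq(5/8)^n\,2^{n^2}<2^{n^2-1}.
\]
Finally, $R_2=6<8$.
\end{proof}

\section{The threshold arrangement}\label{sec:threshold}

For $S\subseteq[n]$, put $v_S=2u_S-(1,\ldots,1)$. These are the $\pm1$ vectors in $\R^{n+1}$ with last coordinate $-1$, and they span $\R^{n+1}$. The \emph{threshold arrangement} $\Th_{n+1}$ consists of the $2^n$ hyperplanes $V_S=v_S^\perp$. The sign vector of a point $(a,-t)$ in a chamber is the table of values of the function $v\mapsto\sgn(t+\ip{a}{v})$ on $\{-1,1\}^n$. We may therefore identify the chambers with the $T_n$ threshold functions.

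\subsection{Threshold functions from spanning weights}

With a few extra variables, a single threshold function can compare a weighted sum with every multiple of $q$ in its range. These comparisons determine a spanning vector.

\begin{lem}\label{lem:encode}
If $k\geq1$ and $2^k\geq m$, then $T_{m+k}$ is at least the number of spanning vectors in $\{-h,\ldots,h\}^m$.
\end{lem}

\begin{proof}
As $y$ runs over $\{-1,1\}^k$, the affine function
\[
\ell(y)=\tfrac12\,(1+y_1+2y_2+\cdots+2^{k-1}y_k)
\]
runs over the integers in $(-2^{k-1},2^{k-1}]$. To a spanning vector $a$ we assign the threshold function
\[
f_a(v,y)=\sgn\bigl(\tfrac12+\ip{a}{v}-q\,\ell(y)\bigr),\qquad(v,y)\in\{-1,1\}^m\times\{-1,1\}^k.
\]
It equals $1$ exactly when $\ip{a}{v}\geq q\,\ell(y)$.

Suppose that $f_a=f_b$, and let $v$ be a vertex for which $q$ divides $\ip{a}{v}$. Since $|\ip{a}{v}|\leq mh<2^{k-1}q$, we have $\ip{a}{v}=q\,\ell(y)$ for some $y$. Then $f_b(v,y)=f_a(v,y)=1$, so $\ip{b}{v}\geq\ip{a}{v}$. The same reasoning for $-v$ gives the reverse inequality. Thus $b-a$ is orthogonal to all such $v$. They span $\R^m$, so $b=a$.
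\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tn}]
Take $k=\lceil\log_2n\rceil$, $m=n-k$, and $h=\lfloor2^{m-3}/m^2\rfloor$. Then $k,m\geq1$ and $q\geq h+1>2^{m-3}/m^2$. Lemmas \ref{lem:span} and \ref{lem:encode} give $T_n\geq q^m/2$, so
\begin{align*}
\log_2T_n&>m^2-1-m(3+2\log_2m)\\
&\geq n^2-2nk-n(3+2\log_2n)\\
&>n^2-4n\log_2n-5n.\qedhere
\end{align*}
\end{proof}

\subsection{Walls of the threshold arrangement}

We now relate $R_n$ to $T_n$ through the average number of walls of a chamber.

\begin{lem}\label{lem:average}
The average of $w(C)$ over the chambers of $\Th_{n+1}$ is $2^{n+1}R_n/T_n$.
\end{lem}

\begin{proof}
On $V_\emptyset$ we have $\ip{x}{v_S}=2\ip{x}{u_S}$, so the walls contained in $V_\emptyset$ are the chambers of $\Res_n$. Negating the coordinates in $S$ permutes the $\pm1$ vectors, so it preserves $\Th_{n+1}$, and it carries $V_\emptyset$ to $V_S$. Hence each of the $2^n$ hyperplanes contains $R_n$ walls. Each wall borders two chambers, so $\sum_Cw(C)=2^{n+1}R_n$.
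\end{proof}

\begin{lem}\label{lem:range}
Let $n\geq2$. Every chamber $C$ of $\Th_{n+1}$ has $n+1\leq w(C)\leq2^n$, and $w$ is not constant.
\end{lem}

\begin{proof}
A sign vector has $2^n$ entries, so $w(C)\leq2^n$. For the lower bound, take any $z\neq0$ and choose $x\in C$ outside the finitely many proper subspaces $(V_S\cap V_{S'})+\R z$ with $S\neq S'$. The line $x+\R z$ meets some hyperplane, since the $v_S$ span, and it never meets two at the same point. It therefore leaves $C$ through a wall, whose normal is not orthogonal to $z$. As $z$ was arbitrary, the normals of the walls of $C$ span $\R^{n+1}$, and $w(C)\geq n+1$.

The chamber of the constant function $1$ has $2^n$ walls, because changing its value at any one vertex $c$ gives the threshold function $\sgn(n-1-\ip{c}{v})$. If every chamber had $2^n$ walls, then by changing one value at a time we would find that every Boolean function is a threshold function. But $v_1v_2$ is not one: an affine function has the same sum over the vertices with $v_1v_2=1$ as over those with $v_1v_2=-1$.
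\end{proof}

\subsection{Bounds for resonance chambers}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:Rn}]
Lemmas \ref{lem:average} and \ref{lem:range} give $n+1<2^{n+1}R_n/T_n<2^n$, which is \eqref{eq:compare}. The upper bound in \eqref{eq:log} is Proposition \ref{prop:upper}. From \eqref{eq:compare} and Theorem \ref{thm:Tn},
\[
\log_2R_n>n^2-(4\log_2n+5)\,n-n+\log_2(n+1)-1.
\]
This implies the lower bound in \eqref{eq:log}, because $4/\ln2<6$, $\ln n\leq\sqrt n$, and $\ln n\leq n/2$ give
\[
(4\log_2n+5)\ln n<6(\ln n)^2+5\ln n<10n.
\]
Dividing \eqref{eq:log} by $n^2$ shows that $\log_2R_n\sim n^2$.
\end{proof}

\begin{remark}[Average number of walls]
Anthony \cite{AnthonyChambers} shows that the average in Lemma \ref{lem:average} is at most $2n$, answering a question from \cite{GMP}. The lower bound in \eqref{eq:compare} is therefore within a factor of two of $R_n$.
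\end{remark}

\begin{remark}[Size of the error term]
Half of the term $4n\log_2n$ in Theorem \ref{thm:Tn} comes from the factor $m^2$ in Lemma \ref{lem:span}. The other half comes from the $k$ extra variables in Lemma \ref{lem:encode}. By \cite{KKS}, the true coefficient of $n\log_2n$ is $1$.
\end{remark}

\begin{p}
Can random weights give a comparably short proof that $\log_2T_n\geq n^2-n\log_2n-O(n)$?
\end{p}

\end{document}
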